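# Bent functions that are affine only on flats of logarithmic dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let ν(f) be the largest dimension of a flat on which a Boolean function f is affine. A bent function in n variables has ν(f) ≤ n/2, and the known non-weakly-normal bent functions give ν(f) ≤ n/2 − 1. We prove that the minimum of ν over bent functions is Θ(log n), the same order as the minimum over all Boolean functions. We also construct cubic bent functions with ν(f) ≤ (1/2 − c)n for an absolute constant c > 0. This answers in the negative the question of Gillot, Langevin and Polujan whether every cubic bent function is normal or weakly normal.

## 1. Introduction

A function f: F₂ⁿ → F₂ is *bent* if Σₓ(−1)^{f(x)+u·x} = ±2^{n/2} for every u. Write ν(f) for the largest dimension of a flat (affine subspace) on which f is affine, constants included. For bent f we have ν(f) ≤ n/2, with equality exactly when f is normal or weakly normal. Logarithms are to base 2.

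### Previous results

Dobbertin [5] introduced normality in 1994. The first non-weakly-normal bent functions were found with computer assistance, for n = 14 by Canteaut, Daum, Dobbertin and Leander [1] and for n = 10, 12 by Leander and McGuire [8]. Direct sums with quadratic functions extend these to all even n ≥ 10 [1].

Gillot, Langevin and Polujan [6] proved that ν(f) = 4 for every bent function in 8 variables, solving a problem of Charpin [3]. They asked whether every cubic bent function, in any dimension, is normal or weakly normal [6, Section 6, Question 2].

These results give bent functions with ν(f) ≤ n/2 − 1. To my knowledge, no family was known for which n/2 − ν(f) is proved to be unbounded. Bent functions of minimal *linearity index* are known (see [10]), but that parameter concerns subspaces on all of whose cosets f is affine, and it does not bound ν from above. In complexity theory, bent functions are used as affine extractors for dimensions above n/2 (see [7]).

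By contrast, a random Boolean function has ν(f) = (1+o(1)) log n, and every Boolean function is constant on a flat of dimension Ω(log n) (see [4]).

### New results

**Theorem 1.** There is an absolute constant C with the following property. Let η > 0 and Δ ≥ 1. For every sufficiently large even n there is a bent function f on F₂ⁿ such that

|E_{x∈V} (−1)^{f(x)+π(x)}| ≤ η

for every flat V of dimension at least C log n and every polynomial π of degree at most Δ. In particular,

**min { ν(f) : f bent on F₂ⁿ } = Θ(log n).**

So bent functions can be affine extractors for the optimal order of dimension. In the language of [6], their relative degree can exceed any prescribed constant on all flats of dimension at least C log n.

**Theorem 2.** For every sufficiently large even n there is a cubic bent function on F₂ⁿ with ν(f) ≤ (1/2 − 10⁻⁷)n.

Both proofs are probabilistic and use no computation. The constants are not optimized, and Theorem 2 does not decide the cubic case n = 10.

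### Outline and credits

We join O(log n) quadratic Gold functions of decreasing sizes, translating the input of each by a random linear function of the earlier outputs. The result is always bent (Section 2). Along the chain, the rank of the outputs on any dense subset of a flat grows geometrically (Sections 3 and 5). A short multiplication circuit converts high rank into a logarithmic number of bits that take many values on the flat (Section 6). A random function of those bits then destroys all correlation with low-degree polynomials (Section 7).

Several ingredients are standard. Gold functions, the semi-direct sum behind Lemma 5, and the indirect sum behind Section 8 can be found in Carlet's book [2]. The two-halves argument in Lemma 6 is Castelnuovo's argument for points imposing independent conditions on quadrics. The bias comparison in Section 6 is familiar from the theory of analytic rank [9].

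The *bias* of a function F with values in F₂ is |E(−1)^F|. We use two standard bounds.

- A quadratic function whose polar form has rank ρ has bias at most 2^{−ρ/2}.
- (Lindsey's lemma.) If B is bilinear of rank ρ and A, A′ are arbitrary functions, then B(w,w′) + A(w) + A′(w′) has bias at most 2^{−ρ/2}.

## 2. Gold blocks and networks

Let m be odd, q = 2^m and X = F_{q²}. Let α ∈ X be a non-cube, and let T: X → F_q be the trace. Using a basis of F_q over F₂, write

T(αx³) = (g(x), P(x)) ∈ F₂ × F₂^{m−1}.

We call (X, g, P) a *Gold block* of *size* 2m. Put β(x,y) = P(x+y) + P(x) + P(y).

Every element of F_q is a cube. Hence each nonzero component of (g,P) is Tr(cx³), with Tr the absolute trace and c a non-cube. Its polar form Tr((c²x⁴+cx)y²) is nondegenerate. Therefore **g + b·P is bent for every b, and b·β is nondegenerate for every b ≠ 0.**

**Lemma 3.** Let ω be a nonzero symmetric matrix over F₂, let the wᵢ be independent and uniform in X, and let A be an affine map. Then

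Pr[ Σᵢ ωᵢᵢP(wᵢ) + Σ_{i<j} ωᵢⱼβ(wᵢ,wⱼ) = A(w) ] ≤ 2^{2−m}.

*Proof.* For b ≠ 0, the b-component has polar form ω ⊗ (b·β), of rank at least 2m. Fourier inversion gives the bound 2^{1−m} + 2^{−m}. ∎

Fix K = 10⁶. Call a subspace U′ ⊆ X of dimension d *rich* if, for every subset A of a coset of U′ with |A| > 2^{0.8d}, the affine span of P(A) has dimension at least 2Kd.

**Lemma 4.** There is an absolute constant C₀ ≥ 2000 such that, for d ≥ C₀, every subspace U ⊆ X of dimension at least C₀d contains a rich subspace of dimension d.

*Proof.* Let x, x′ be distinct and nonzero. We first show that the system

T(αxy²) = T(αx²y),  T(αx′y²) = T(αx′²y)

has at most four solutions y.

If x, x′ are independent over F_q, then in F_q-coordinates the system takes the form y₁² = ℓ₁(y₁,y₂), y₂² = ℓ₂(y₁,y₂) with ℓ₁, ℓ₂ linear. This has at most four solutions. If instead x′ = λx with λ ∈ F_q∖F₂, the system forces αxy² and αx²y into ker T = F_q. For y ≠ 0 this gives αx³ = (αx²y)²/(αxy²) ∈ F_q, which is impossible.

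Since β omits one output bit, the equations β(x,y) = β(x′,y) = 0 have at most 16 solutions. By Cauchy–Schwarz,

E_b 2^{−rank(b·β|U)} = Pr_{x,y∈U}[β(x,y) = 0] ≤ (19/|U|)^{1/2}.

So for uniform b, the form b·β has rank at least C₀d/4 on U, except with probability 5·2^{−C₀d/4}.

For such b, choose u₁,…,u_d uniformly in U. While the earlier vectors are independent modulo the radical, the pairings of the next vector with them are uniform. Thus their Gram matrix is within statistical distance 2^{d−C₀d/4} of a uniform alternating matrix. A union bound over subspaces of the radical shows that the latter has rank below d/2 with probability at most 2^{−d²/8+O(d)}.

Now choose b₁,…,b_{(2K+1)d} independently and uniformly. If C₀ is large, a union bound gives a choice for which U′ = ⟨u₁,…,u_d⟩ has dimension d and every nontrivial combination of the forms bᵢ·β has rank at least d/2 on U′.

On any coset of U′, all nonzero components of the map (bᵢ·P)ᵢ then have bias at most 2^{−d/4}. The preimage of a flat of codimension d therefore has density at most 2^{−d} + 2^{−d/4} ≤ 2^{−d/5}. Hence U′ is rich. ∎

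A *hash block* is a space F₂^r × F₂^r with the bent function g(z,z′) = z·z′ + H(z), where H is arbitrary. It has no output P.

A *network* is a sequence of Gold blocks and hash blocks. Block i has a variable xᵢ and an *input*

zᵢ = xᵢ + (an affine function of the earlier outputs Pⱼ(zⱼ), j < i).

The function of the network is f(x) = Σᵢ gᵢ(zᵢ).

**Lemma 5.** The function of a network is bent.

*Proof.* The map x ↦ z is a bijection. For each u there are bᵢ with u·x = Σᵢ(uᵢ·zᵢ + bᵢ·Pᵢ(zᵢ)) + const. So each Walsh coefficient of f is, up to sign, a product of Walsh coefficients of the bent functions gᵢ + bᵢ·Pᵢ. ∎

A *tail* of a network is obtained by deleting an initial segment of blocks and replacing their outputs by zero. We will use the following observation.

> **(T)** Fixing the variables of an initial segment gives the corresponding tail, up to a translation of its variables and an additive constant in f.

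## 3. One random step

In this section X is a Gold block of size 2m, with m large, and V is a finite set. We are given maps x: V → X and s from V to a finite vector space over F₂. For a uniformly random linear map L into X, put

s′(v) = P(x(v) + Ls(v)).

The *s-rank* of A ⊆ V is the dimension of the span of s(A). Let R and R′ be the spaces of functions on V spanned by the coordinates of s and of s′. Assume that |V| ≤ 2^{m^{0.4}}, and fix D₀ ≥ 100.

**Lemma 6.** With probability at least 1 − 2^{−mD₀/10}, the following holds for every real D with D₀ ≤ D ≤ m/100. Every A ⊆ V of s′-rank less than 1.5D is a union of two sets of s-rank less than D.

*Proof.* Suppose that A is a counterexample, and put ρ = ⌊D/4⌋. Choose points of A whose images form a basis of the span of s′(A). Split them as evenly as possible into T₁ and T₂, so that |Tₑ| + ρ − 1 < D for e = 1, 2.

Since A is not covered by two sets of s-rank less than D, we can choose v₁,…,v_ρ ∈ A successively with

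s(vᵢ) ∉ span s(Tₑ ∪ {v₁,…,vᵢ₋₁}) for both e = 1, 2.

There are coefficients c_{iv} such that

s′(vᵢ) = Σ_{v∈T₁∪T₂} c_{iv} s′(v)  (1 ≤ i ≤ ρ).  (1)

Fix such points and coefficients. We bound the probability of (1). Choose linear functionals λₑᵢ that vanish on s(Tₑ) and satisfy λₑᵢ(s(vⱼ)) = δᵢⱼ. Adding Σ wₑᵢλₑᵢ to L, with independent uniform wₑᵢ ∈ X, does not change the distribution of L.

This shifts the input at vᵢ by w₁ᵢ + w₂ᵢ. The shifts on T₁ involve only w₂, and those on T₂ involve only w₁. So, for fixed L, the system (1) becomes

β(w₁ᵢ, w₂ᵢ) = Aᵢ(w₁) + A′ᵢ(w₂)  (1 ≤ i ≤ ρ)

for some functions Aᵢ, A′ᵢ. By Lindsey's lemma, a character that is nontrivial on j of these equations has bias at most 2^{−mj}. Hence (1) has probability at most 2^{(2−m)ρ}.

For a given ρ, there are at most (|V|+1)^{8ρ}2^{7ρ²} ≤ 2^{mρ/10} choices of points and coefficients. Summing over ρ ≥ ⌊D₀/4⌋ proves the lemma. ∎

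A *cluster system* for R consists of disjoint nonempty sets c ⊆ V, with union Ω, and subspaces R_c ⊆ R|_Ω. We require that R_c contains the indicator 1_c and that its members vanish outside c. A product of function spaces means the span of the pointwise products.

**Lemma 7.** With probability at least 1 − 2^{−mD₀/10}, the following holds for every cluster system with M ≥ D₀ clusters and |Ω| ≤ m^{0.4}.

There is a map y: Ω → X such that y − x is a function of s. Moreover, one can retain at least 3M/4 clusters so that, on their union, R′ contains R_c·(R_c + Y) for every retained c. Here Y is the span of the coordinates of y.

*Proof.* Fix a cluster system. Extend bases of the spaces R_c to a basis of R|_Ω. Then Ls = Σ_φ w_φ φ on Ω, where φ runs over this basis and the w_φ ∈ X are independent and uniform. Let y be x plus the terms from the added basis elements, and condition on y.

Call B ⊆ Ω a *relation* if Σ_{v∈B} s′(v) = 0. Call B *active at c* if 1_B is not orthogonal to R_c·(R_c + Y). By duality, the conclusion holds for a family of clusters if no relation inside their union is active at one of them.

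Suppose the conclusion fails, and put ρ = ⌊M/4⌋ + 1. Deleting one cluster at a time, we find relations B₁,…,B_ρ and clusters c₁,…,c_ρ such that Bᵢ is active at cᵢ and disjoint from c₁,…,cᵢ₋₁.

Consider a fixed B active at c. Regard Σ_B s′ as a function of the vectors w_φ belonging to c, with all the others fixed. Put ω_{φψ} = Σ_{v∈B} φ(v)ψ(v), where φ, ψ run over the basis of R_c.

- If ω ≠ 0, Lemma 3 shows that B is a relation with probability at most 2^{2−m}.
- If ω = 0, the sum is a constant plus Σ_φ β(w_φ, Σ_{v∈B} φ(v)y(v)). Some inner sum is nonzero because B is active. So Σ_B s′ is uniform, and the same bound holds.

For a fixed sequence (Bᵢ,cᵢ), reveal first the vectors of all other clusters, and then those of c_ρ,…,c₁ in that order. This shows that all the Bᵢ are relations with probability at most 2^{(2−m)ρ} ≤ 2^{(2−m)D₀/4}. There are only 2^{O(m^{0.8})} cluster systems and sequences. ∎

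## 4. The construction

The network is built in stages. A stage has a real parameter N ≥ N\*, where N\* is sufficiently large in terms of η and Δ. It starts with a *source*: at most 3 log N Gold blocks already in the network, of total size at most N. Put

ℓ = ⌊2 log N⌋, t₀ = ⌊(log N)/12⌋, h = ⌈0.04 log N⌉, W = ⌈N^{1/4}⌉, r = ⌈8 log N⌉.

The stage appends the following blocks. Sizes of Gold blocks are rounded up to integers congruent to 2 modulo 4, and all random choices are independent.

**Main blocks X₁,…,X_ℓ.** Block Xⱼ has size N·2^{−j/200}, which is at least N^{0.99}. The *state* sⱼ is the vector consisting of the constant 1, the outputs of the source, and the outputs of X₁,…,Xⱼ. The input of Xⱼ is xⱼ + Lⱼsⱼ₋₁, where Lⱼ is a uniformly random linear map.

**Side blocks.** There are h of these, each of size N^{0.6}. By Lemma 3 and a union bound over ω, such a block contains W(r+1) vectors uᵢ for which all the P(uᵢ) and β(uᵢ,uⱼ), i < j, are linearly independent. Hence there are linear maps ι and Λ with

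ΛP(ι(ξ,σ)) = (σ_λξ_λ)_{λ≤W} for all ξ ∈ (F₂^r)^W and σ ∈ F₂^W.  (2)

Let ξ⁰, σ¹,…,σʰ be uniformly random linear functions of s_ℓ. The input of side block i is its variable plus ι(ξ^{i−1},σⁱ), and ξⁱ is Λ applied to its output. Put G = Σ_λ ξʰ_λ ∈ F₂^r.

**One hash block.** Its variables are (y,y′) ∈ F₂^r × F₂^r and its input is (y+G, y′). Its function H is uniformly random.

The next stage has parameter N^{0.9999}. Its source consists of X_{t₀+1},…,X_ℓ and the side blocks. Their total size is O(N^{1−1/2400}), so they meet the requirements on a source. We stop when the parameter falls below N\*.

A stage and all later stages together append (γ+o(1))N variables, where γ = Σ_{j≥1}2^{−j/200} < 289. Given a large even n, start with N = n/(γ+1/2). The number of variables left over is even and equals (1/2+o(1))N. Use them for the first source, consisting of one or two Gold blocks whose inputs are their variables. By Lemma 5 we obtain a bent function in exactly n variables.

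### Admissible flats

For a flat V and a block i, take the directions of V that vanish in all earlier blocks, and let Uᵢ(V) be their projection to block i. Then dim V = Σᵢ dim Uᵢ(V).

Fix a stage, and work in the tail beginning with its source. This tail has at most 300N variables. We condition on all choices made in earlier stages.

Call the product X₀ of the source blocks *level 0*, and call Xⱼ *level j*. Let dⱼ be the total dimension of the spaces Uᵢ(V) in level j. A flat V of dimension d is *admissible* if:

1. Uᵢ(V) = 0 for all blocks outside levels 0,…,t₀, and each nonzero Uᵢ(V) is rich and has dimension at least C₀;
2. dⱼ ≤ 1.1^{j−a}dₐ whenever j > a and dₐ > 0;
3. 3000 log N ≤ d ≤ log²N.

Admissibility depends neither on the random choices nor on translation.

## 5. Dense sets have large rank

Write rkⱼ for the sⱼ-rank.

**Proposition 8.** With probability at least 1 − N⁻², the following holds for every admissible V. Every subset of V of density at least N⁻²⁸ has rk_ℓ ≥ N^{0.98}.

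*Proof.* **Step 1: the good event.** Let 0 ≤ a < j ≤ ℓ, and consider the tail beginning at level a. For each flat in Xₐ × ⋯ × Xⱼ of dimension δ ≤ log²N, apply Lemmas 6 and 7 to the random map Lⱼ, with

D₀ = 10⁴(δ+1)2^{(j−a)/200}.  (3)

If Xⱼ has size 2m, this product has dimension at most 600m·2^{(j−a)/200}. So it contains at most 2^{0.06mD₀} flats of dimension δ. By a union bound, all the conclusions of both lemmas hold simultaneously with probability at least 1 − N⁻². Assume from now on that they do.

Fix an admissible V and put t = 2t₀. A *node of level j* is the projection of a point of V to X₀ × ⋯ × Xⱼ. The nodes form a tree, rooted at level −1, in which each node of level j−1 has 2^{dⱼ} children. We identify V with the nodes of level t.

By (T), the conclusions just assumed apply to the descendants of any node of level a−1. The outputs before level a are constant there. They do not affect ranks, since the state contains the constant 1.

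In Steps 2–5 we prove:

> **(∗)** Every A ⊆ V with |A| ≥ 2^{0.99d} has rk_t(A) ≥ 1.5^{t₀}.

**Step 2: initial rank.** If dₐ > 0, then any set of at least 2^{0.9dₐ} children of one node of level a−1 has rkₐ ≥ Kdₐ.

For a ≥ 1 this follows directly from richness. For a = 0, go through the source blocks in order, restricting the set each time to the most popular value of the current variable. Let nᵢ be the number of values available in block i. The product of the nᵢ is at least 2^{0.9d₀}. So the blocks with nᵢ > 2^{0.8 dim Uᵢ} account for at least half of d₀.

Each such block supplies 2K dim Uᵢ differences of states that vanish in the earlier outputs and are independent in its own output. All these differences together are independent, which gives rank at least Kd₀.

**Step 3: a regular subtree and a starting level.** Let A be as in (∗). Its tree contains a subtree in which every node of level i−1 has exactly 2^{eᵢ} children, with Σeᵢ ≥ 0.98d.

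To obtain it, work up from the leaves. At level i, classify the parents by the integer part of the logarithm of their number of surviving children. Keep the class with the most children, and trim to a power of two. This loses nothing if dᵢ = 0, and otherwise loses a factor of at most 2(dᵢ+1) ≤ 2^{dᵢ/100}.

Put Sⱼ = Σ_{i≤j}(eᵢ−2). Cut {0,…,t} from left to right into intervals [a,k], choosing k to minimize S on [a,t]. Each interval satisfies Σ_{a<i≤k}eᵢ ≤ 2(k−a), and

Σ_{k<i≤j} eᵢ ≥ 2(j−k) for k ≤ j ≤ t.  (4)

Some interval also satisfies

eₐ > 0.9dₐ + (k−a),  (5)

since otherwise Σeᵢ ≤ 0.9d + 3t < 0.98d. Fix this interval. Then dₐ > 0, and so a ≤ t₀.

Fix a node of level a−1 in the regular subtree, and work below it. For j ≥ a put

Eⱼ = Kdₐ1.5^{j−a}.

The level-j descendants of this node in the full tree form a flat of dimension δ, and admissibility gives δ+1 ≤ 12dₐ1.1^{j−a}. So the threshold (3) is at most Eⱼ₋₁/2.

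**Step 4: from level a to level k.** For each of the 2^{eₐ} children in the regular subtree, choose one descendant of level k in that subtree. We claim that the chosen set has rk_k ≥ E_k.

Otherwise, repeated use of Lemma 6 covers it by 2^{k−a} sets with rkₐ < Kdₐ. By Step 2, each has fewer than 2^{0.9dₐ} elements. This contradicts (5).

We therefore have ⌈E_k⌉ nodes of level k with independent states. As singletons, they form a cluster system.

**Step 5: from level k to level t.** Reduce the eᵢ with i > k so that (4) still holds and their sum is 2(t−k). Trim the subtree accordingly. The nodes just chosen then have at most 2Kd·4^t ≤ N^{0.35} descendants at each level, within the size limit of Lemma 7.

For k < j ≤ t we construct a cluster system for sⱼ among these descendants such that:

- there are at least Eⱼ/2 clusters;
- each R_c separates the points of c;
- each cluster has at least 4∏_{k<i≤j}2^{eᵢ−2} points, which is at least 4 by (4).

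Given the system at level j−1, replace each node by its children and apply Lemma 7. At least three quarters of the clusters are retained. The space R_c + Y separates the points of each enlarged cluster. Indeed, R_c separates nodes with different parents. Nodes with the same parent have the same sⱼ₋₁ and different xⱼ, so they have different y.

If j = k+1, use the retained clusters with the spaces 1_c·(R_c+Y). Their number is at least 3E_k/4 = E_{k+1}/2.

If j > k+1, split each retained cluster in two as follows. Before enlargement it had w ≥ 4 points. The values of a uniform φ ∈ R_c at these points are uniform and pairwise independent. By the second moment, some φ takes each value at least (w−√w)/2 ≥ w/4 times. Split according to this φ, and use the spaces φ·(R_c+Y) and (1_c+φ)·(R_c+Y). Lemma 7 shows that these form a cluster system. The number of clusters has grown by a factor of at least 1.5, and the size bound is preserved.

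The indicators of the clusters are independent. Hence rk_t(A) ≥ E_t/2 ≥ 1.5^{t₀}, which proves (∗). If k = t, this already follows from Step 4.

**Step 6: from level t to level ℓ.** Let j\* be the least integer with 1.5^{j\*−t₀} ≥ N^{0.98}. Then t < j\* ≤ ℓ. For t < j ≤ j\*, the number D = 1.5^{j−1−t₀} exceeds the threshold (3) with a = 0 and δ = d. It is also below N^{0.98} ≤ m/100.

So, by Lemma 6, a set with rk_ℓ < N^{0.98} is a union of at most 2^ℓ ≤ N² sets with rk_t < 1.5^{t₀}. By (∗), its density is less than N²2^{−d/100} ≤ N⁻²⁸. ∎

## 6. The hash input takes many values

Fix maps Lⱼ for which the conclusion of Proposition 8 holds. Write s = s_ℓ and M = ⌈N^{1.01}⌉.

**Proposition 9.** Let V be admissible. With probability at least 1 − 2^{−M} over ξ⁰,σ¹,…,σʰ, every fibre of y+G on V has density at most N⁻².

*Proof.* **Step 1: passing to the multilinear part.** For fixed v, equation (2) gives

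ξⁱ = (σⁱ_λ ξ^{i−1}_λ)_λ + (an affine function of (ξ^{i−1},σⁱ)).

So G(v) is affine in each of the h+1 random linear maps. The part that is linear in all of them is

G\*(v) = Σ_λ ψ_λ(v)ξ⁰_λ(v), where ψ_λ = ∏ᵢ σⁱ_λ.

For any functions A and B,

|E(−1)^{w·A(w′)+B(w′)}| ≤ Pr[A(w′) = 0] = E(−1)^{w·A(w′)}.

Apply this to each of the random maps in turn, and then use Fourier inversion. For any points vᵢ and values cᵢ we obtain

Pr[G(vᵢ) = cᵢ for all i] ≤ Pr[G\*(vᵢ) = 0 for all i].  (6)

Given the σⁱ, the function G\* is a uniformly random linear map into F₂^r applied to

s̃(v) = (ψ_λ(v)s(v))_{λ≤W}.

**Step 2: the rank of s̃.** We show that, except with probability 2^{−N^{1.05}}, every subset of V of density at least N⁻⁸ has s̃-rank at least M.

Put p = 2^{−h}. Call a pair (v,v′) *bad* if

W⁻¹ Σ_λ (ψ_λ(v)−p)(ψ_λ(v′)−p) > p²/8.

At points with independent states, all the values ψ_λ(v) are independent Bernoulli variables of mean p. By Hoeffding's inequality, a pair of such points is bad with probability at most exp(−Wp⁴/128) ≤ 2^{−N^{0.08}}.

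Suppose the bad pairs have density at least N⁻²⁰ in V². By Proposition 8, we can greedily choose J = ⌊N^{0.98}/2⌋ bad pairs whose 2J states are independent. The probability that such pairs exist is at most

|V|^{2J}2^{−JN^{0.08}} ≤ 2^{−N^{1.05}}.

So assume that the bad pairs have density less than N⁻²⁰. For every A of density at least N⁻⁹,

W⁻¹ Σ_λ (E_A ψ_λ − p)² ≤ p²/8 + N⁻² ≤ p²/4.

Hence some ψ_λ equals 1 on a fraction of A between p/2 and 3p/2.

Start with a set of density at least N⁻⁸, remove such a piece, and repeat, for ⌊1/(3p)⌋ rounds in total. At least half of the set always remains. Every piece has density above N⁻²⁸, so it has s-rank at least N^{0.98}. The function ψ_λ that defines a piece vanishes on all later pieces. The ranks therefore add, and the s̃-rank is at least ⌊1/(3p)⌋N^{0.98} ≥ M.

**Step 3: moments.** Choose v₁,…,v_M independently and uniformly in V. On the event of Step 2, each new point fails to increase the s̃-rank with probability at most N⁻⁸. If the final rank is ρ, then G\* vanishes at all the points with probability 2^{−rρ}.

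Let μ_c be the density of the fibre {y+G = c}. By (6),

E μ_c^M ≤ (2^{−r} + N⁻⁸)^M + 2^{−N^{1.05}} ≤ N^{−7M}.

By Markov's inequality, some μ_c exceeds N⁻² with probability at most 2^r N^{−5M} ≤ 2^{−M}. ∎

## 7. Proof of Theorem 1

Fix a stage, and let f_N be the function of its tail. There are 2^{O(N log²N)} admissible flats. So, except with probability 2N⁻², the conclusion of Proposition 9 holds for all of them.

Condition on all random choices except the function H of this stage. The hash block has no output, so for an admissible V and a polynomial π,

E_V(−1)^{f_N+π} = Σ_c a_c(−1)^{H(c)},

where the a_c do not depend on H and |a_c| ≤ μ_c. Since Σa_c² ≤ N⁻², this sum exceeds η in absolute value with probability at most 2exp(−η²N²/2).

There are at most 2^{(d+1)^Δ} polynomial functions of degree at most Δ on V. Hence, except with probability 1/N,

|E_V(−1)^{f_N+π}| ≤ η for all admissible V and all π of degree at most Δ.  (7)

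The failure probabilities of the stages sum to less than 1. Fix a network in which (7) holds at every stage.

Now let V ⊆ F₂ⁿ be a flat of dimension at least C log n. Assign to each stage its source and its first t₀ main blocks, at most 4 log N blocks in all. The sum of log N over the stages is at most 10⁴ log n. The unassigned blocks are the hash blocks and the Gold blocks left over from the last stage. Their total size is at most O(log n) + N\*.

Let C₁ be a large absolute constant. If C is large in terms of C₁, and n is large, then the blocks assigned to some stage satisfy Σ dim Uᵢ(V) ≥ C₁ log N. We shrink these spaces in three steps.

1. Reduce their total dimension to ⌈C₁ log N⌉.
2. Using Lemma 4, replace Uᵢ by a rich subspace of dimension ⌊dim Uᵢ/C₀⌋ if this number is at least C₀, and by zero otherwise. The remaining total is at least (C₁/C₀ − 4C₀ − 4) log N.
3. Discard every level a for which some j > a has dⱼ > 1.1^{j−a}dₐ. Such a j can always be chosen among the levels that are kept, by maximizing 1.1^{−j}dⱼ. Since Σ_{i≥1}1.1^{−i} = 10, at least 1/11 of the total remains.

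Lift bases of the remaining spaces to directions of V that vanish in the respective earlier blocks. The cosets of their span partition V. On each coset, all variables before the source of this stage are fixed, and for large C₁ the coset is an admissible flat of the tail. By (T) and (7), the required bound holds on each coset. Averaging gives it on V.

Taking Δ = 1 and η = 1/2 gives ν(f) < C log n. The matching lower bound Ω(log n) holds for all Boolean functions. ∎

## 8. Proof of Theorem 2

The notation in this section is independent of the preceding ones. For even k, let Q(w) = w₁w₂ + ⋯ + w_{k−1}w_k, with polar form B. For a ∈ F₂ and u,v,z ∈ F₂^k, put

Γ_k(a;u,v,z) = (1+a)(u·z + Q(v)) + a(v·z + Q(u)).

Take k = 20, κ = 6400 and t large. With x,x′ ∈ F₂^t, define

f = x·x′ + Σᵢ Γ_κ(xᵢ;Uᵢ,Vᵢ,Zᵢ) + H(Z₁,…,Z_t) + Σᵢ [Γ_k(x′ᵢ;uᵢ,vᵢ,zᵢ) + h(zᵢ)].

Here 1 ≤ i ≤ t, and H and h are cubics chosen below. The function f is cubic in n = 2t + 3(κ+k)t = 19262t variables.

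**Bentness.** For fixed x and x′, the part in capital letters is bent, and so is each bracket. Each is a direct sum of a Maiorana–McFarland function and a nondegenerate quadratic form.

In a Walsh sum, the capital part contributes a sign depending on x. Bracket i contributes a sign depending on the single bit x′ᵢ, and every function of one bit is affine. Summing over x′ therefore selects exactly one value of x. So f is bent.

**Choice of h and H.** The third derivative of a cubic is an alternating trilinear form. Choose h so that its form does not vanish identically on any subspace of dimension 10. This is possible because there are fewer than 2^{102} such subspaces, and a random form vanishes on each with probability 2^{−120}.

Let Y be the space of all variables except x and x′. Put φ = H(Z) + Σh(zᵢ) and b = ⌈3√n⌉ = o(t). Choose H so that the trilinear form of φ does not vanish identically on any b-dimensional subspace of Y on which Z is injective. A random H fails with probability at most 2^{nb − b(b−1)(b−2)/6} < 1.

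Suppose that f is affine on a flat F of dimension at least n/2 − t/100. Let F₀ be the space of directions of F that lie in Y. For fixed x and x′ the function f − φ is quadratic, so the trilinear form of φ vanishes on F₀. Hence

dim Z(F₀) < b.  (8)

We will twice use the fact that a binary linear code of dimension e contains a word of weight at least e.

**Step 1: x is almost constant on F.** Let e be the dimension of the projection of F to x. Choose p,p′ ∈ F whose x-parts differ in at least e places. Let F₁ ⊆ F₀ be the subspace on which Z and all uᵢ,vᵢ,zᵢ vanish. By (8),

dim F₁ ≥ (n/2 − t/100 − 2t) − b − 3kt.

At p and p′, the function f has polar forms B_p and B_{p′} on the 2κt-dimensional space of the variables Uᵢ,Vᵢ. Both forms vanish on F₁. For θ ∈ F₄∖F₂, the form B_p + θB_{p′} has rank at least κ(t+e) over F₄. Hence

dim F₁ ≤ 2κt − κ(t+e)/2.

Together these give κe/2 ≤ 31.01t + b ≤ 32t. Thus e ≤ t/100.

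**Step 2: F₀ is almost a maximal isotropic subspace.** Fix p ∈ F. On p+F₀, the function φ agrees with a quadratic function of (Z,z). Replace φ by that function, and fix x and x′ at their values at p. This gives a quadratic function on Y. Its polar form Ω is nondegenerate, and F₀ is totally isotropic for Ω.

Put δ = (dim Y)/2 − dim F₀ ≥ 0. Let E be the projection to x′ of the directions of F with x = 0. Since dim F = e + dim E + dim F₀,

(t − dim E) + δ ≤ t/50.  (9)

For w ∈ (F₂^k)^t, define ι(w) ∈ Y by placing wᵢ in the slot uᵢ if x′ᵢ(p) = 0, and in the slot vᵢ otherwise. Then Ω(ι(w),y) = w·z(y) for all y ∈ Y.

Let D = z(F₀)^⊥. The space F₀ + ι(D) is totally isotropic. Therefore

D′ = {w ∈ D : ι(w) ∈ F₀}

has codimension at most δ in D.

**Step 3: varying x′.** For ξ ∈ E, take p″ ∈ F with x′(p″) = x′(p) + ξ. On p″ + ι(D′) ⊆ F, the function f equals ΣξᵢQ(wᵢ) plus an affine function. So

Σᵢ ξᵢB(wᵢ,w′ᵢ) = 0 for all ξ ∈ E and w,w′ ∈ D′.  (10)

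Choose a set I of t − dim E indices such that E projects onto the coordinates outside I. Let D″ ⊆ D′ be defined by wᵢ = 0 for i ∈ I. By (9), its codimension in D is at most δ + k|I| ≤ 0.4t.

By (10), the projection of D″ to each factor F₂^{20} is totally isotropic for B. Its annihilator thus has dimension at least 10, and contains a 3-dimensional subspace Sᵢ on which the trilinear form of h is nonzero.

**Step 4: the contradiction.** The space S = ⊕Sᵢ lies in (D″)^⊥, and z(F₀) = D^⊥ has codimension at most 0.4t in (D″)^⊥. By (8), the subspace

S′ = S ∩ z(F₀ ∩ {Z = 0})

has codimension c ≤ 0.4t + b in S. The trilinear form of Σh(zᵢ) vanishes on S′.

Since dim S′ = 3t − c, some vector of S′ is nonzero in at least t − c/3 of the summands Sᵢ. Contracting the trilinear form with this vector gives an alternating form on S of rank at least 2(t − c/3), for which S′ is totally isotropic. Hence c ≥ t − c/3, that is, c ≥ 3t/4. For large t this is a contradiction.

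So ν(f) < n/2 − t/100 when n = 19262t. For any other large even n, take the direct sum with a quadratic bent function in fewer than 19262 further variables. This increases ν by at most a constant. Since 1/1926200 > 10⁻⁷, Theorem 2 follows. ∎

Every cubic is constant on a flat of dimension Ω(√n) [4]. Whether cubic *bent* functions can have ν(f) = o(n) remains open.
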